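# Multigraded Cayley–Chow loci in every codimension and every characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Osserman and Trager decided when the products of linear spaces meeting a variety $X\subseteq\mathbb P^{n_1}\times\dots\times\mathbb P^{n_k}$ form a hypersurface that determines $X$. Their Cayley–Chow form carries a multiplicity, which they showed to be $1$ in characteristic zero. We solve the reconstruction problem for linear spaces of arbitrary dimensions. We also compute the multiplicity in positive characteristic, by a min–max formula. As applications we factor sparse resultants modulo every prime, and count the distinct roots of a general sparse system in characteristic $p$.

## 1. Introduction

### 1.1 Notation

Let $K$ be an algebraically closed field and $\mathbb P=\prod_{i=1}^k\mathbb P^{n_i}$, with all $n_i\ge1$. Let $X\subseteq\mathbb P$ be an irreducible closed subvariety of dimension $r$. For $I\subseteq[k]=\{1,\dots,k\}$, let $\pi_I$ be the projection to $\mathbb P_I=\prod_{i\in I}\mathbb P^{n_i}$. A *cylinder* is a subset of the form $Y\times\mathbb P^{n_i}$ for some $i$.

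Fix integers $0\le\beta_i\le n_i$. Put $\beta(I)=\sum_{i\in I}\beta_i$ and $|\beta|=\beta([k])$. Let $G_i$ be the Grassmannian of linear subspaces of codimension $\beta_i$ in $\mathbb P^{n_i}$, and put $G_I=\prod_{i\in I}G_i$ and $G=G_{[k]}$. We identify $L\in G$ with $L_1\times\dots\times L_k\subseteq\mathbb P$, and write $L_I=\pi_I(L)$. Define

$$V=\{(P,L)\in X\times G:P\in L\},\qquad Z=Z_{X,\beta}=\{L\in G:L\cap X\ne\emptyset\},$$

$$S=\{P\in\mathbb P:\text{ every }L\in G\text{ containing }P\text{ lies in }Z\}.$$

The *recovery set* $S$ contains $X$ and depends only on $Z$. When $V\to Z$ is generically finite, $\epsilon$ denotes its degree.

### 1.2 Previous results

**Theorem (Osserman–Trager [OT]).** *Suppose $|\beta|=r+1$ and $X$ is not a cylinder. Then $Z$ is a hypersurface determining $X$ if and only if*

$$\dim\pi_IX\ge\beta(I)\quad\text{for all }I\subsetneq[k].\tag{1}$$

*In that case let $F_X$ be the equation of $Z$ in Plücker coordinates. Then $F_X^{\epsilon}$ has multidegree $(a_1,\dots,a_k)$, where $a_i$ is the intersection number of $X$ with a product of linear spaces of codimensions $\beta-e_i$. In characteristic zero, $\epsilon=1$.*

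This theorem leaves three things open.

- It treats only $|\beta|=r+1$, and then (1) forces $k\le r+1$.
- Its proof bounds $S$ by a containment that can be strict [OT, Example 5.15], and it uses the multidegree of $X$ as extra input to locate $X$ in $S$.
- In characteristic $p$, the map $V\to Z$ is generically injective under (1), and $\epsilon>1$ can occur [OT, Proposition 5.3 and Example 5.13]. No formula for $\epsilon$ and no criterion for $\epsilon=1$ is given.

Later work treats the positivity of multidegrees [CCLMZ], and algorithms and multigraded Hurwitz forms [DET, PSS]. Sodomaco and Weigert [SW] consider $Z_{X,\beta}$ in higher codimension over $\mathbb C$, under the name *multigraded associated variety*, and study its dimension and multidegrees. I therefore claim no novelty for the preliminary dimension counts of Section 2. To my knowledge, Theorems A–D below are new.

### 1.3 New results

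From now on $\beta$ is arbitrary. Put

$$d(I)=\beta(I)-\dim\pi_IX,\qquad c=\max_{I\subseteq[k]}d(I),\qquad m=c-d([k]).$$

The function $I\mapsto\dim\pi_IX$ is submodular, being the transcendence degree of a compositum. So the maximizers of $d$ are closed under intersection, and there is a smallest one, $J=J(X)$. We call $\beta$ *essential* for $X$ if $J=[k]$. For $|\beta|=r+1$ this is exactly condition (1).

We shall see that $c=\operatorname{codim}Z$, and that $m$ is the generic fibre dimension of $V\to Z$.

**Theorem A (reconstruction).** *The following hold in any characteristic.*

1. *Let $X'\subseteq\mathbb P$ be an irreducible closed subvariety of any dimension. Then $Z_{X',\beta}=Z_{X,\beta}$ if and only if $J(X')=J$ and $\pi_JX'=\pi_JX$.*
2. *The locus $Z$ determines $X$ among all irreducible closed subvarieties if and only if $\beta_i=n_i$ for all $i\notin J$. If $X$ is not a cylinder, this means that $\beta$ is essential.*
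3. *Let $R_I$ be the set of $y\in\mathbb P_I$ such that $X\cap\pi_I^{-1}(y)$ has an irreducible component $Y$ with $\dim\pi_TY\ge\beta(T)$ for all $T\subseteq I^c$. Then $R_I$ is closed and*
$$S=X\cup\bigcup_{I\subsetneq[k]}\pi_I^{-1}(R_I).$$
*If $\beta$ is essential, then $X$ is the unique irreducible component of $S$ that is not a cylinder.*
4. *If $X$ is not a cylinder, some $Z_{X,\beta}$ determines $X$. The least codimension of such a locus is*
$$\max_{\mathcal P}\sum_{T\in\mathcal P}\bigl(r+1-\dim\pi_{T^c}X\bigr)-r,$$
*where $\mathcal P$ runs over the partitions of $[k]$ into nonempty blocks.*

For example, the multiview threefold of $k\ge5$ cameras in $(\mathbb P^2)^k$ is determined by no single multigraded Cayley–Chow form [OT, Example 5.14]. If the camera centres are distinct, $\beta=(1,\dots,1)$ is essential, and the resulting locus of codimension $k-3$ determines the threefold.

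Now suppose $\operatorname{char}K=p>0$. The geometric generic fibre of $V\to Z$ is the scheme $X\cap L$ for $L$ generic in $Z$. All its components have the same multiplicity $\mu$. If $\beta$ is essential then $\mu=\epsilon$ (see Section 4.1).

In each factor choose any homogeneous coordinates such that the zeroth does not vanish identically on $X$. Let $x_{ij}\in E:=K(X)$, for $1\le j\le n_i$, be the resulting affine coordinates. A *basis* is a set $B$ of $r$ pairs $(i,j)$ such that the corresponding family $x_B$ is a transcendence basis of $E/K$. Let $B_i$ be the set of its pairs with first entry $i$. Call $B$ *admissible* if

$$\sum_i\max(0,|B_i|-\beta_i)\le m.$$

For $w=(w_0,\dots,w_k)\in\mathbb N^{k+1}$, where $0\in\mathbb N$, let $E_w$ be the subfield generated by $E^{p^{w_0}}$ and all the $x_{ij}^{p^{w_i}}$. We write $[\,\cdot:\cdot\,]_{\rm ins}$ for inseparable degree.

**Theorem B (multiplicity).** *For every $X$ and $\beta$, admissible bases exist, and*

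$$\mu=\min_{B\text{ admissible}}[E:K(x_B)]_{\rm ins}=\max_{w\in\mathbb N^{k+1}}\frac{[E:E_w]}{p^{\,mw_0+\beta_1w_1+\dots+\beta_kw_k}}.\tag{2}$$

*Moreover, $\mu=1$ if and only if, for every $I\subseteq[k]$, the differential of $\pi_I|_X$ has generic rank at least $\beta(I)-c$.*

For $w\in\mathbb N^k$, let $\mathrm{Fr}^w:\mathbb P\to\mathbb P$ raise the coordinates of the $i$-th factor to the power $p^{w_i}$. Let $\deg(\mathrm{Fr}^w|_X)$ be the degree of $X\to\mathrm{Fr}^w(X)$. If $\beta$ is essential then $m=0$, so we may take $w_0$ large in (2). This gives, in particular in the setting of Osserman and Trager,

$$\boxed{\ \epsilon=\min_{B:\ |B_i|\le\beta_i\ \forall i}[K(X):K(x_B)]_{\rm ins}=\max_{w\in\mathbb N^k}\frac{\deg(\mathrm{Fr}^w|_X)}{p^{\beta\cdot w}}\ }\tag{3}$$

In the hypersurface case an optimal $w$ can be read off from the form. Represent $L_i$ by a $\beta_i\times(n_i+1)$ matrix of equations, and let $F$ be $F_X$ written in the entries of these matrices.

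**Theorem C.** *Suppose $\operatorname{char}K=p$, $r\ge1$, $|\beta|=r+1$, and (1) holds. Let $v_i$ be the largest integer such that $F$ is a polynomial in the $p^{v_i}$-th powers of the entries of the $i$-th matrix. Then $v$ attains the maximum in (3), and*

$$\log_p\epsilon\le\frac{r-1}{r}\max_i\operatorname{ord}_p(a_i).$$

*This bound is sharp for all $r$ and $p$. In particular, $\epsilon=1$ unless $p$ divides every $a_i$ and $p^2$ divides some $a_i$.*

For the applications, let $A_1,\dots,A_k\subset\mathbb Z^r$ be finite sets, with $r\ge1$. Let $\Lambda_i$ be the lattice generated by $A_i-A_i$, and put $\Lambda_I=\sum_{i\in I}\Lambda_i$. Define

$$D=\gcd\{\det(\lambda_1,\dots,\lambda_r):\ \lambda_s\in\Lambda_{i_s},\ i_1<\dots<i_r\},$$

and let $D_p$ be the largest power of $p$ dividing $D$.

**Theorem D (sparse systems).**

1. *Let $k=r$ and $\operatorname{rank}\Lambda_I\ge|I|$ for all $I$. Equivalently, the normalized mixed volume $\mathrm{MV}$ of the convex hulls of the $A_i$ is positive. In characteristic $p$, a general system with supports $A_i$ has exactly $\mathrm{MV}/D_p$ distinct roots in $(K^*)^r$, each of multiplicity $D_p$.*
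2. *Let $k=r+1$, $\Lambda_{[k]}=\mathbb Z^r$, and $\operatorname{rank}\Lambda_I\ge|I|$ for all $I\subsetneq[k]$. Let $\mathrm{Res}$ be the sparse resultant, normalized to be irreducible over $\mathbb Z$. Up to a nonzero scalar, its reduction modulo $p$ is the $D_p$-th power of an irreducible polynomial over $\overline{\mathbb F}_p$. So $\mathrm{Res}$ stays absolutely irreducible modulo $p$ if and only if $p\nmid D$.*

Bernstein's count is known in characteristic $p$ when roots are counted with multiplicity [Mo, Theorem VII.5]. Trung and Verma [TV] noted that it can fail for distinct roots. Part 1 gives the exact correction. Every nonconstant irreducible sparse resultant reduces to the situation of part 2 by passing to the essential subfamily and its lattice [St].

**Sources of the methods.** The stratification in Section 2 is from [OT]. Taking differentials after coordinatewise Frobenius twists is an idea of Lindström, developed in [BDP]. Cartwright [Ca] showed that $B\mapsto\log_p[E:K(x_B)]_{\rm ins}$ is a valuated matroid, and related it to the twisted fields. In that language, the second equality in (2) is a duality of the kind found in valuated matroid intersection [Mu]. The main point of Theorem B is that both sides equal the geometric multiplicity. We prove both equalities directly.

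## 2. Dimension counts

For $P\in\mathbb P$, the set $G_P=\{L\in G:P\in L\}$ is irreducible of codimension $|\beta|$ in $G$. Stratify $X$ by the locally closed sets

$$X_I(P)=\{Q\in X:\ Q_i=P_i\iff i\in I\}.$$

**Lemma 2.1.** *Let $Y\subseteq\mathbb P_T$ be constructible, and suppose $Q_i\ne P_i$ for all $Q\in Y$ and all $i\in T$. Then for general $L\in G_P$ we have $\dim(Y\cap L_T)\le\dim Y-\beta(T)$. A negative bound means that the intersection is empty.*

*Proof.* For $Q_i\neq P_i$, the condition $Q_i\in L_i$ on spaces $L_i\ni P_i$ is either impossible or of codimension $\beta_i$. So $\{(Q,L)\in Y\times G_P:Q\in L_T\}$ has dimension at most $\dim Y+\dim G_P-\beta(T)$. Now project to $G_P$. ∎

**Proposition 2.2.**

(a) *The locus $Z$ has codimension $c$, the generic fibre of $V\to Z$ has dimension $m$, and $Z=Z_{\pi_JX,\beta_J}\times G_{J^c}$, where $\beta_J=(\beta_i)_{i\in J}$.*

(b) *The variety $X$ meets every $L\in G$ if and only if $\dim\pi_TX\ge\beta(T)$ for all $T$ (cf. [CCLMZ]).*

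(c) *If $\beta$ is essential, then $K(V)/K(Z)$ is finite and purely inseparable. In particular $\epsilon=1$ in characteristic zero.*

*Proof.* The map $V\to X$ is Zariski locally trivial with fibre $G_P$. So $V$ is integral of dimension $\dim G-d([k])$. The same count for $\pi_JX$ shows that $Z'=Z_{\pi_JX,\beta_J}\times G_{J^c}$ is irreducible of codimension at least $d(J)=c$. Clearly $Z\subseteq Z'$.

For general $P\in X$ we have $\dim X_I(P)\le r-\dim\pi_IX$ for all $I$. By Lemma 2.1 with $T=I^c$, a general $L\in G_P$ satisfies

$$\dim(X_I(P)\cap L)\le r-\dim\pi_IX-\beta(I^c)=d(I)-d([k])\le m.\tag{4}$$

So $V\to Z$ has a nonempty fibre of dimension at most $m$. Hence $\dim Z\ge\dim V-m=\dim G-c$. This forces $Z=Z'$ and proves (a). Part (b) says that $Z=G$ exactly when $c=0$.

If $\beta$ is essential, then $d(I)-d([k])<0$ for $I\ne[k]$, and (4) gives $X\cap L=\{P\}$. The pairs $(P,L)$ with this property form a constructible subset of $V$. It is dense in the general fibre over $X$, hence dense in $V$. So $V\to Z$ is generically injective, which proves (c). ∎

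## 3. Proof of Theorem A

**Part 3.** Regard the fibre $X\cap\pi_I^{-1}(y)$ as a subset of $\mathbb P_{I^c}$. Since $G_{I^c}$ is irreducible, the fibre meets every $L_{I^c}$ if and only if one of its components does. By Proposition 2.2(b), this happens if and only if $y\in R_I$. Hence

$$R_I=\bigcap_{L\in G}\pi_I\bigl(X\cap\pi_{I^c}^{-1}(L_{I^c})\bigr).$$

So $R_I$ is closed and $\pi_I^{-1}(R_I)\subseteq S$. Note that $R_{[k]}=X$.

Conversely, let $P\in S$. Let $Y$ run over the irreducible components of all the strata $X_I(P)$. The finitely many constructible sets $\{L\in G_P:L\cap Y\neq\emptyset\}$ cover $G_P$, so one of them is dense. Fix the corresponding $I$ and $Y$. For each $T\subseteq I^c$, Lemma 2.1 applied to $\pi_TY$ gives $\dim\pi_TY\ge\beta(T)$. The same inequalities hold for a component of the fibre over $\pi_I(P)$ containing $Y$. Thus $\pi_I(P)\in R_I$, which proves the formula for $S$.

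Suppose $\beta$ is essential and $I\ne[k]$. The general fibre of $X\to\pi_IX$ has dimension $r-\dim\pi_IX<\beta(I^c)$. Therefore $X\not\subseteq\pi_I^{-1}(R_I)$, and $X$ is a component of $S$. Taking $I=[k]\setminus\{i\}$ and using $\beta_i\le n_i$ shows that $X$ is not a cylinder. Every other component of $S$ is a component of some $R_I\times\mathbb P_{I^c}$ with $I\neq[k]$, and so is a cylinder.

**Part 1.** The "if" direction is Proposition 2.2(a). For the converse, we recover $J$ and $\pi_JX$ from $Z$.

By minimality of $J$, the vector $\beta_J$ is essential for $\pi_JX$. By part 3, $\pi_JX$ is then the unique non-cylinder component of the recovery set of $Z_{\pi_JX,\beta_J}$. So it suffices to recover $J$.

We claim that $i\notin J$ if and only if $Z$ is invariant under $\mathrm{PGL}_{n_i+1}$ acting on the $i$-th factor. For $i\notin J$, invariance follows from Proposition 2.2(a). Suppose $i\in J$ and $Z$ is invariant. Then $Z_{\pi_JX,\beta_J}$ is invariant, so its recovery set is invariant, and so is the distinguished component $\pi_JX$. But an invariant set is a cylinder, a contradiction.

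**Part 2.** Suppose $\beta_i=n_i$ for all $i\notin J$. The inequality $d([k])\le d(J)$ reads $r\ge\dim\pi_JX+\dim\mathbb P_{J^c}$, so $X=\pi_JX\times\mathbb P_{J^c}$. By part 1, the same argument applies to any $X'$ with the same locus, and gives $X'=X$. It also shows that $X$ is a cylinder unless $J=[k]$.

Suppose instead that $\beta_i<n_i$ for some $i\notin J$. Then every $L_i$ meets every hyperplane $H\subset\mathbb P^{n_i}$. So the infinitely many varieties $\pi_J^{-1}(\pi_JX)\cap\pi_i^{-1}(H)$ all have locus $Z$.

**Part 4.** We use a standard uncrossing argument. The function $f(T)=r-\dim\pi_{T^c}X$ is supermodular, and $\beta$ is essential if and only if

$$\beta(T)\ge f(T)+1\quad\text{for all }T\ne\emptyset.\tag{5}$$

Since $X$ is not a cylinder, $\beta=(n_1,\dots,n_k)$ satisfies (5). For essential $\beta$ we have $c=|\beta|-r$. Summing (5) over the blocks of a partition shows that $c$ is at least the stated maximum.

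Now take a componentwise minimal essential $\beta$. Call $T$ *tight* if equality holds in (5). All $\beta_i\ge1$, so by minimality each $i$ lies in a tight set. If two tight sets $T,T'$ meet, then

$$\beta(T\cup T')=\beta(T)+\beta(T')-\beta(T\cap T')\le f(T)+f(T')-f(T\cap T')+1\le f(T\cup T')+1.$$

So $T\cup T'$ is tight. The maximal tight sets therefore form a partition of $[k]$, and this partition gives equality. ∎

## 4. Proof of Theorem B

We use the following standard facts [Ma, §§25–26]. Let $N/M$ be a finitely generated field extension in characteristic $p$, and let $z$ be a finite family in $N$.

- The extension $N/M(z)$ is finite separable if and only if the differentials $dz$ span $\Omega_{N/M}$.
- If $M$ is perfect, then $\dim\Omega_{N/M}=\operatorname{trdeg}(N/M)$ and $[N^p(z):N^p]=p^{\operatorname{rank}(dz)}$. In that case every generating set of $N/M$ contains a separating transcendence basis.

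### 4.1 Translation into field theory

Let $M'$ be the perfect closure of $M$, and put $\mu(N/M)=\operatorname{length}(N\otimes_MM')$. The extension $\overline M/M'$ is separable, so passing to $\overline M$ does not change lengths at generic points. Thus $\mu=\mu(K(V)/K(Z))$. The next lemma goes back to Weil's order of inseparability.

**Lemma 4.1.** *We have $\mu(N/M)=\min_\tau[N:M(\tau)]_{\rm ins}$, where $\tau$ runs over the transcendence bases of $N/M$.*

*Proof.* The ring $N\otimes_MM'=N\otimes_{M(\tau)}M'(\tau)$ is local with residue field $NM'$. Its dimension over $M'(\tau)$ is $[N:M(\tau)]$. Its length is therefore

$$\frac{[N:M(\tau)]}{[NM':M'(\tau)]}=\frac{[N:M(\tau)]_{\rm ins}}{[NM':M'(\tau)]_{\rm ins}},$$

because the two separable degrees agree. Generators of $N/M$ also generate $NM'/M'$, so we can choose $\tau$ among them to make the last denominator $1$. ∎

With Proposition 2.2(c), this shows that $\mu=\epsilon$ for essential $\beta$.

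Let $\widetilde G$ be the variety of $k$-tuples of full-rank matrices of sizes $\beta_i\times(n_i+1)$. The map $\widetilde G\to G$ is Zariski locally trivial with fibre $\prod_i\mathrm{GL}_{\beta_i}$. Pulling back along it changes neither the dimension nor the multiplicity of the geometric generic fibre of $V\to Z$, nor the degree when that is finite.

Write row $s$ of the $i$-th matrix as $(-y_{is},u_{is1},\dots,u_{isn_i})$. The pullbacks of $V$ and $Z$ have function fields

$$N=E(u)\quad\text{and}\quad M=K(u,y),\qquad\text{where}\quad y_{is}=\sum_{j=1}^{n_i}u_{isj}x_{ij}.\tag{6}$$

Here the $u_{isj}$ are algebraically independent over $E$. We keep this notation from now on. Thus $\mu=\mu(N/M)$ and $\operatorname{trdeg}(N/M)=m$.

### 4.2 A lemma in linear algebra

Rado's theorem, in its deficiency form [Ox, §11.2], says the following. For a finite family $(Y_t)_{t\in\mathcal T}$ of finite sets of vectors, the largest size of a linearly independent partial transversal is

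$$\min_{\mathcal S\subseteq\mathcal T}\Bigl(\operatorname{rank}\bigcup_{t\in\mathcal S}Y_t+|\mathcal T\setminus\mathcal S|\Bigr).$$

In the rest of this section, complements are taken in $\{0,\dots,k\}$.

**Lemma 4.2.** *Let $W_0,\dots,W_k$ be finite families in an $r$-dimensional vector space, and let $b_0,\dots,b_k\in\mathbb N$. Put $\rho(I)=\operatorname{rank}\bigcup_{i\in I}W_i$.*

(a) *One can form a basis by choosing at most $b_i$ vectors from each $W_i$ if and only if $\rho(I)+b(I^c)\ge r$ for all $I$.*

(b) *Suppose this holds, and also $\rho(I)\ge b(I)$ for all subsets $I$ of a set $\Sigma$. Then one can do so by choosing exactly $b_i$ vectors from $W_i$ for each $i\in\Sigma$.*

*Proof.* Part (a) is Rado's theorem for the family consisting of $b_i$ copies of each $W_i$.

For (b), attach to each copy a linear combination of its vectors with new indeterminate coefficients. Expanding exterior products shows that a set of these generic vectors is independent exactly when the corresponding copies have an independent transversal. By Rado's theorem, the generic vectors with $i\in\Sigma$ are independent, and all the generic vectors together span. Extend the former to a basis using the latter, and take an independent transversal of the corresponding copies. ∎

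### 4.3 The min–max formula

Put $b=(m,\beta_1,\dots,\beta_k)$. Let $C_i=(x_{ij})_j$ for $i\ge1$, and let $C_0$ be the family of all the $x_{ij}$. A basis $B$ is admissible if and only if $x_B$ can be partitioned into subfamilies $B^0,\dots,B^k$ with $B^i\subseteq C_i$ and $|B^i|\le b_i$.

For $w\in\mathbb N^{k+1}$ write $q_i=p^{w_i}$. Since $K$ is perfect,

$$E_w=K(x^{q_i}:\ x\in C_i,\ 0\le i\le k).$$

The extension $E/E_w$ is finite and purely inseparable. Put

$$g(w)=\log_p[E:E_w],\qquad\varphi(w)=g(w)-b\cdot w.$$

**Step 1: every $w$ gives a lower bound.** Let $\tau=(\tau_1,\dots,\tau_m)$ be a transcendence basis of $N/M$, and put $M_w=K(u,\tau^{q_0},(y_{is}^{q_i})_{i,s})$. Then $M_w\subseteq E_w(u)$ and $[M(\tau):M_w]\le p^{b\cdot w}$. The extension $N/E_w(u)$ is purely inseparable of degree $p^{g(w)}$. Hence

$$p^{g(w)}\le[N:M_w]_{\rm ins}\le[N:M(\tau)]_{\rm ins}\;p^{b\cdot w}.$$

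By Lemma 4.1,

$$p^{\varphi(w)}\le\mu.\tag{7}$$

Similarly, let $B$ be admissible. The field $K(x^{q_i}:x\in B^i,\ 0\le i\le k)$ lies in $E_w$, and $K(x_B)$ has degree at most $p^{b\cdot w}$ over it. So

$$p^{\varphi(w)}\le[E:K(x_B)]_{\rm ins}.\tag{8}$$

**Step 2: a maximizer gives equality in (8).** By (7), the integer-valued function $\varphi$ is bounded above. Fix $w$ maximizing it, and put $\Sigma=\{i:w_i>0\}$.

Let $e_I$ be the indicator vector of $I$, and let $\mathbf 1=(1,\dots,1)$. For every $w'\in\mathbb N^{k+1}$ we have $E_{w'+\mathbf 1}=E_{w'}^p$, so

$$g(w'+\mathbf 1)=g(w')+r.\tag{9}$$

In the $r$-dimensional space $\Omega_{E_w/K}$, consider the families $W_i=(d(x^{q_i}))_{x\in C_i}$, with rank function $\rho$. Adjoining to $E_w^p$ the elements $x^{q_i}$ with $x\in C_i$ and $i\in I$ gives the field $E_{w+e_{I^c}}$. Therefore

$$\rho(I)=\log_p[E_{w+e_{I^c}}:E_{w+\mathbf 1}]=r+g(w)-g(w+e_{I^c}).\tag{10}$$

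The inequality $\varphi(w+e_{I^c})\le\varphi(w)$ now gives

$$\rho(I)+b(I^c)\ge r\quad\text{for all }I.$$

If $I\subseteq\Sigma$, then $w-e_I\in\mathbb N^{k+1}$ and $w+e_{I^c}=(w-e_I)+\mathbf 1$. So (9), (10) and $\varphi(w-e_I)\le\varphi(w)$ give

$$\rho(I)=g(w)-g(w-e_I)\ge b(I)\quad\text{for all }I\subseteq\Sigma.$$

By Lemma 4.2 there are subfamilies $B^i\subseteq C_i$ with two properties:

- $|B^i|\le b_i$, with equality when $w_i>0$, so that $\sum_iw_i|B^i|=b\cdot w$;
- the differentials of the family $z=(x^{q_i}:x\in B^i,\ 0\le i\le k)$ form a basis of $\Omega_{E_w/K}$.

Thus $z$ is a separating transcendence basis of $E_w/K$. In particular the $B^i$ are disjoint, and their union is $x_B$ for an admissible basis $B$. We have $[E:K(z)]_{\rm ins}=p^{g(w)}$, and $K(x_B)/K(z)$ is purely inseparable of degree $p^{b\cdot w}$. Dividing gives

$$[E:K(x_B)]_{\rm ins}=p^{\varphi(w)}.$$

Together with (8), this proves the second equality in (2).

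**Step 3: the same maximizer gives equality in (7).** In $\Omega_{E_w(u)/K(u)}=\Omega_{E_w/K}\otimes_{E_w}E_w(u)$ we have

$$d(y_{is}^{q_i})=\sum_ju_{isj}^{q_i}\,d(x_{ij}^{q_i}).$$

Let $z'$ consist of the $x^{q_0}$ with $x\in B^0$ and the $y_{is}^{q_i}$ with $i\ge1$ and $s\le|B^i|$. It has $r$ members. The exterior product of their differentials is a polynomial in $u$ with coefficients in $\bigwedge^r\Omega_{E_w/K}$. This polynomial is nonzero, because a suitable substitution of zeros and ones for $u$ turns it into the exterior product of the $dz$. Hence $z'$ is a separating transcendence basis of $E_w(u)/K(u)$, and

$$[N:K(u,z')]_{\rm ins}=p^{g(w)}.$$

The field $M^\circ=K(u,B^0,(y_{is})_{s\le|B^i|})$ is purely inseparable of degree $p^{b\cdot w}$ over $K(u,z')$. So $[N:M^\circ]_{\rm ins}=p^{\varphi(w)}$.

Since $M^\circ\subseteq M(B^0)$, the field $N$ is algebraic over $M(B^0)$. Also $|B^0|\le m=\operatorname{trdeg}(N/M)$. Therefore $B^0$ is a transcendence basis of $N/M$, and Lemma 4.1 gives

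$$\mu\le[N:M(B^0)]_{\rm ins}\le[N:M^\circ]_{\rm ins}=p^{\varphi(w)}.$$

This completes the proof of (2).

**Step 4: the criterion for $\mu=1$.** By (2), $\mu=1$ if and only if $dx_B$ is a basis of $\Omega_{E/K}$ for some admissible $B$. Apply Lemma 4.2(a) to the families $(dx)_{x\in C_i}$. The conditions with $0\in I$ hold automatically. For $I\subseteq[k]$, the number $\rho(I)$ is the generic rank of the differential of $\pi_I|_X$, and the condition reads

$$\rho(I)+m+|\beta|-\beta(I)\ge r.$$

Since $m=c+r-|\beta|$, this says $\rho(I)\ge\beta(I)-c$. ∎

## 5. Proof of Theorem C

We adapt the classical recovery of a common root from the derivatives of a resultant [GKZ].

The complement of $\widetilde G$ in the space of all tuples of matrices has codimension at least $2$. So $F$ is the irreducible equation of the pullback of $Z$. It is homogeneous of degree $a_i/\epsilon$ in each row of the $i$-th matrix. It does involve that matrix, because $Z$ is not $\mathrm{PGL}_{n_i+1}$-invariant (Section 3). Hence $v_i$ is finite, and $q_i=p^{v_i}$ divides $a_i/\epsilon$.

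Let $\xi_{isj}$, for $0\le j\le n_i$, be the matrix entries regarded as indeterminates, and write $F=\Phi((\xi_{isj}^{q_i}))$. In the field $N$ put

$$U_{isj}=u_{isj}^{q_i}\quad(j\ge1),\qquad U_{is0}=-y_{is}^{q_i}=-\sum_{j\ge1}U_{isj}x_{ij}^{q_i}.$$

Then $\Phi(U)=0$. The $U_{isj}$ with $j\ge1$ are algebraically independent over $E$, so we may differentiate this identity with respect to them. Writing $\Phi_{isj}$ for the partial derivatives of $\Phi$, we obtain

$$\Phi_{isj}(U)=x_{ij}^{q_i}\,\Phi_{is0}(U)\qquad(j\ge1).\tag{11}$$

Fix $i$. By maximality of $v_i$, some $\Phi_{isj}$ with $j\ge0$ is a nonzero polynomial. It cannot vanish at $U$, since otherwise $F$ would divide a nonzero polynomial of smaller degree in $\xi_{isj}$. By (11), $\Phi_{is0}(U)\ne0$ for this $s$. So every $x_{ij}^{q_i}$ lies in $M_v:=K(u,(y_{is}^{q_i}))$. It follows that $M_v=K((x_{ij}^{q_i}))(u)$, and

$$[N:M_v]=\deg(\mathrm{Fr}^v|_X).$$

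The ring $K[\xi]$ is free of rank $p^{\beta\cdot v}$ over the subalgebra generated by the $\xi_{is0}^{q_i}$ and the $\xi_{isj}$ with $j\ge1$. This subalgebra contains $F$. Reducing modulo $F$ and passing to fraction fields gives $[M:M_v]=p^{\beta\cdot v}$. Hence

$$\epsilon=[N:M]=\deg(\mathrm{Fr}^v|_X)/p^{\beta\cdot v},$$

which is the first assertion.

Choose $i$ with $v_i$ largest, and put $\ell=\log_p\epsilon$. We have $\deg(\mathrm{Fr}^v|_X)\le[E:E^{q_i}]=p^{rv_i}$ and $\beta_i\ge1$. So $\ell\le(r-1)v_i$. Since $\epsilon q_i$ divides $a_i$,

$$r\ell\le(r-1)(\ell+v_i)\le(r-1)\operatorname{ord}_p(a_i).$$

This is the stated bound. If $\ell\ge1$, it forces $\operatorname{ord}_p(a_i)\ge2$, and $p$ divides every $a_j$ because $\epsilon$ does.

For sharpness, let $q$ be a power of $p$. Let $X\subset\mathbb P^r\times\mathbb P^r$ be the graph of the coordinatewise $q$-th power map, and take $\beta=(1,r)$. Then $(a_1,a_2)=(q^r,q^{r-1})$. Every basis satisfies $[E:K(x_B)]_{\rm ins}=q^{|B_2|}$, so (3) gives $\epsilon=q^{r-1}$, and the bound is attained. ∎

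The graph of a separable endomorphism of $\mathbb P^r$ given by forms of degree $q$ has the same multidegree as this example, but has $\epsilon=1$ by Theorem B. So no formula for $\epsilon$ can depend only on the multidegree.

## 6. Proof of Theorem D

Translate the supports so that $A_i=\{0,\lambda_{i1},\dots,\lambda_{in_i}\}$. Let $X\subseteq\mathbb P$ be the closure of the image of $(K^*)^r$ under $x_{ij}=t^{\lambda_{ij}}$, and take $\beta=(1,\dots,1)$. Then $\dim\pi_IX=\operatorname{rank}\Lambda_I$. In both parts of the theorem, $\dim X=r$ and $m=0$.

An admissible basis $B$ is a choice of $r$ linearly independent vectors $\lambda_{ij}$ with distinct indices $i$. By the Smith normal form, $[K(t):K(x_B)]_{\rm ins}$ is the largest power of $p$ dividing their determinant. By multilinearity, the gcd of these determinants is $D$. Theorem B and the multiplicativity of inseparable degrees give

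$$[K(t):E]_{\rm ins}\cdot\mu=\min_B[K(t):K(x_B)]_{\rm ins}=D_p.\tag{12}$$

**Part 1.** The scheme of pairs consisting of a system and a root in the torus is a vector bundle over the torus. Since $c=0$, it dominates the space of coefficients. In the notation of (6), the extension of function fields is $K(t,u)/M$.

The degree of this extension is $\mathrm{MV}$, by Bernstein's theorem with multiplicities [Mo, Theorem VII.5]. Its inseparable degree is $D_p$, by (12). Over a dense open set of systems, the map is a finite flat radicial map of degree $D_p$ followed by a finite étale map. Its fibres there consist of $\mathrm{MV}/D_p$ points, each of length $D_p$.

**Part 2.** Here (1) holds and $E=K(t)$. So $\epsilon=D_p$ over $\overline{\mathbb F}_p$ by (12), while $\epsilon=1$ in characteristic zero.

Consider the $\mathbb N^k$-graded monoid algebra

$$\mathbb Z[s_it^\lambda:\ i\in[k],\ \lambda\in A_i]\subseteq\mathbb Z[s_1,\dots,s_k,t^{\pm1}].$$

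It is free over $\mathbb Z$. Its base change to any field is the corresponding monoid algebra, which is a domain. It therefore defines an integral closed subscheme $\mathcal X\subseteq\prod_i\mathbb P^{n_i}_{\mathbb Z}$ whose geometric fibres are the varieties $X$ above. These fibres all have the same multigraded Hilbert function, and hence the same numbers $a_i$.

The incidence scheme of points of $\mathcal X$ and systems vanishing at them is a vector bundle over $\mathcal X$. It is proper over the affine space of coefficients over $\mathbb Z$, so its image is closed and irreducible. In characteristic zero this image is the zero set of $\mathrm{Res}$, by the definition of the sparse resultant. Since $\mathrm{Res}$ is irreducible over $\mathbb Z$, the image is the whole zero set of $\mathrm{Res}$ over $\mathbb Z$.

Now take the fibre over $\overline{\mathbb F}_p$. We find that $\mathrm{Res}\bmod p$ has the same zero set as the irreducible polynomial $F$ attached to $X$ over $\overline{\mathbb F}_p$. So it is a nonzero scalar times $F^e$ for some $e\ge1$. By the degree formula of Osserman and Trager, $\mathrm{Res}$ has degree $a_i>0$ in the $i$-th group of coefficients, whereas $F$ has degree $a_i/D_p$. Hence $e=D_p$. ∎

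**Example.** Take $r=2$, $A_1=\{0,e_1,e_2\}$ and $A_2=A_3=\{0,pe_1,pe_2\}$, so that $D=p$. Let $f,g,h$ be the three coefficient vectors. The resultant is irreducible over $\mathbb C$, of degrees $(p^2,p,p)$. Modulo $p$ it is a scalar times $\det(f^{(p)},g,h)^p$, where $f^{(p)}$ is the entrywise $p$-th power of $f$. Modulo every other prime it is absolutely irreducible.
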